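# The spacetime positive mass theorem with corners, by an explicit conformal factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the spacetime positive mass theorem with corners of Jang and Wood, in every dimension $n\ge3$ and without a spin assumption. We interpolate across the corner and then write down one conformal factor that restores the dominant energy condition. The reduction to the smooth theorem solves no partial differential equation and uses no elliptic estimate. It works under a weaker corner condition, and it also gives Jang and Wood's strict deformation theorem in a few lines.

## 1. Introduction

### Setting

Fix $n\ge3$, $\frac{n-2}{2}<q<n-2$, $0<\alpha<1$ and $0<q_0<q-\frac{n-2}{2}$. For initial data $(g,k)$ put
$$
\mu=\tfrac12\big(R_g-|k|^2+(\operatorname{tr}k)^2\big),\qquad J=\operatorname{div}\pi,\qquad \pi=k-(\operatorname{tr}k)g .
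$$
The *dominant energy condition* (DEC) is $\mu\ge|J|$. It is *strict* if $\mu>|J|$.

For $m\ge2$, the data satisfy $(\mathrm{AF}_m)$ if the complement of a compact set is diffeomorphic to the complement of a ball in $\mathbb R^n$, and in these coordinates
$$
g-\delta\in C^{m,\alpha}_{-q},\qquad k\in C^{m-1,\alpha}_{-1-q},\qquad \mu,J\in C^{0,\alpha}_{-n-q_0}.
$$
With $r=|x|$, the ADM energy and momentum are
$$
E=\lim_{r\to\infty}\frac1{2(n-1)|S^{n-1}|}\int_{|x|=r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r},\qquad
P_i=\lim_{r\to\infty}\frac1{(n-1)|S^{n-1}|}\int_{|x|=r}\pi_{ij}\frac{x^j}{r}.
$$

Let $M^n$ be a connected manifold without boundary, and let $\Omega\subset M$ be a compact region with smooth boundary $\Sigma$. *Data with a corner* consist of $(g_-,k_-)$ on $\Omega$ and $(g_+,k_+)$ on $\overline{M\setminus\Omega}$. Both are smooth up to $\Sigma$, they induce the same metric $\gamma$ on $\Sigma$, and $(g_+,k_+)$ satisfies $(\mathrm{AF}_2)$. Neither $\Sigma$ nor either side need be connected.

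Using on both sides the unit normal $\nu$ that points out of $\Omega$, set
$$
H_\pm=\operatorname{div}_\Sigma\nu,\qquad \tau_\pm=\operatorname{tr}_\gamma k_\pm,\qquad \omega_\pm=k_\pm(\nu,\cdot)|_{T\Sigma}.
$$
Our corner condition is
$$
H_--H_+\ \ge\ \sqrt{(\tau_--\tau_+)^2+|\omega_--\omega_+|_\gamma^2}\qquad\text{on }\Sigma. \tag{C}
$$

**Theorem 1.** *Suppose that data with a corner satisfy* (C) *and the DEC on each side. If $n\ge8$, suppose also that $(\mathrm{AF}_m)$ holds for every $m$. Then $E\ge|P|$.*

The main theorem of Jang and Wood [JW, Theorem 1.3] is the case $\tau_-=\tau_+$.

### Previous results

The case $k=0$ goes back to Miao [Mia] and, for spin manifolds, to Shi and Tam [ST]. Tsang [Ts] proved the inequality under (C) for $n=3$, with a topological hypothesis. Kazaras, Khuri and Lin [KKL] proved it for spin manifolds. Their matching condition also allows a boost along $\Sigma$, which we do not consider.

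To my knowledge, the only previous proof for all dimensions and topologies is that of [JW]. It reduces to the smooth theorem in four steps:

1. A semilinear Dirichlet problem, solved by the Leray–Schauder theorem, makes the DEC strict in $\Omega$.
2. A local surjectivity theorem of Hirsch and Huang, for the modified constraint operator with prescribed boundary data, makes the DEC strict outside $\Omega$ and restores the corner condition.
3. Miao's variable-scale mollification smooths the corner.
4. A global linear elliptic equation, with weighted estimates uniform in the smoothing parameter, restores the DEC.

### What is new

We remove steps 1 and 2, and replace each of steps 3 and 4 by a formula, namely (4) and (9) below. This gives an elementary proof of the following approximation theorem.

**Theorem 2.** *Suppose that data with a corner satisfy* (C) *and the DEC on each side. Then there is a constant $B>0$ such that, for all small $\varepsilon>0$, $M$ carries smooth complete data with the strict DEC and with ADM energy–momentum $(E+B\varepsilon,\,P)$. These data satisfy $(\mathrm{AF}_m)$ for every $m$ for which $(g_+,k_+)$ does.*

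The idea is as follows. Let $t$ be the signed distance to $\Sigma$. Smoothing on the strip $|t|\le\varepsilon$ violates the DEC by a bounded amount. The function $-\varepsilon\sqrt{t^2+\varepsilon^2}$ has second derivative at most $-\frac13$ on the strip, so a multiple of it in the conformal factor repairs this violation. The errors it creates are $O(\varepsilon)$. They are absorbed by $\varepsilon$ times one fixed supersolution, which we construct by hand.

Theorem 1 follows by applying the smooth theorem below to the data of Theorem 2. This gives $E+B\varepsilon\ge|P|$, and we let $\varepsilon\to0$.

**Smooth positive mass theorem.** *Let $(M^n,g,k)$ be smooth, connected, complete and without boundary. Suppose that it satisfies the DEC and $(\mathrm{AF}_2)$, and, if $n\ge8$, also $(\mathrm{AF}_m)$ for every $m$. Then $E\ge|P|$.*

For $n\le7$ this is [EHLS, Theorem 1]; our Hölder decay implies the Sobolev decay required there, with any slightly smaller $q$. For $n\ge8$ it is [HKLZ, Theorem 1.2], which needs only $(\mathrm{AF}_6)$. Jang and Wood use the same input, which they obtain for $n\ge8$ from [BW] and a reduction in [EHLS]. It is the special case of Theorem 1 in which the data are smooth across $\Sigma$. Apart from it, we use only textbook facts.

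### Credit for the ingredients

The plan of smoothing and then correcting conformally is Miao's. The operator $L$ of Section 2 is used by Jaracz [Ja] and in [JW], where equations for it are solved. Lemma 3 is the analogue of [JW, Proposition 3.1], and [JW, Remark 3.2] already notes that the smoothing step needs only (C). Interpolating instead of mollifying is in the spirit of [BMN]. Lemma 4 combines a classical radial barrier, Hopf's exponential barrier, and the device of moving the critical points of a Morse function, familiar from Carleman weights [FI].

## 2. Conformal changes

Let $c=\frac{2(n-1)}{n-2}$, so that $c>2$. For a smooth function $u>0$ put
$$
\tilde g=\lambda^2g,\qquad \tilde k=\lambda k,\qquad \lambda=u^{2/(n-2)}.
$$
Then $\tilde\pi=\lambda\pi$. The standard conformal formulas for scalar curvature and divergence give, with $J$ regarded as a one-form,
$$
\tilde\mu=\lambda^{-2}\big(\mu-c\,u^{-1}\Delta u\big),\qquad
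\tilde J=\lambda^{-1}\big(J+c\,u^{-1}k(\nabla u,\cdot)\big). \tag{1}
$$
Since $|\tilde J|_{\tilde g}=\lambda^{-1}|\tilde J|_g$, it follows that
$$
\lambda^2u\,\big(\tilde\mu-|\tilde J|_{\tilde g}\big)\ \ge\ u\,(\mu-|J|)-c\,Lu,
\qquad\text{where}\quad Lu:=\Delta u+|k|\,|\nabla u|. \tag{2}
$$
The operator $L$ is not linear, but it satisfies
$$
L(f_1+f_2)\le Lf_1+Lf_2,\qquad L(s_0+sf)=s\,Lf\quad\text{for constants }s_0\in\mathbb R,\ s\ge0 .
$$
So supersolutions can be added. We use this without further comment.

Near infinity, our conformal factors will equal $1+\sigma b$, where $\sigma$ is a constant and
$$
b(r)=r^{2-n}-r^{2-n-q_0}.
$$
Computing the Euclidean Laplacian of $b$ and using $(\mathrm{AF}_2)$, we get
$$
\Delta_gb+q_0(n-2+q_0)\,r^{-n-q_0}\in C^{0,\alpha}_{-n-q},\qquad k\otimes db\in C^{0,\alpha}_{-n-q}. \tag{3}
$$
Since $q_0<q<n-2$, equations (1) and (3) show that such a factor preserves each condition $(\mathrm{AF}_m)$. Moreover,
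$$
\partial_l\tilde g_{ij}=\partial_lg_{ij}-4\sigma r^{-n}x^l\delta_{ij}+o(r^{1-n}),\qquad \tilde\pi=\pi+o(r^{1-n}).
$$
Hence such a factor changes $(E,P)$ to $(E+2\sigma,P)$.

## 3. Smoothing the corner

Gaussian coordinates on the two sides identify a neighborhood of $\Sigma$ with $U=\Sigma\times[-\ell,\ell]$. Here $t\le0$ in $\Omega$, and
$$
g_\pm=dt^2+\gamma_\pm(t),\qquad \gamma_\pm(0)=\gamma.
$$
As usual, we give $M$ the smooth structure defined by this collar. It agrees with the given structure on each side.

Extend $\gamma_\pm(t)$ and $k_\pm$ smoothly to all of $U$. Since $\gamma_+(0)=\gamma_-(0)$, we can write $\gamma_+(t)-\gamma_-(t)=t\,h(t)$ with $h$ smooth. Then
$$
\tfrac12\operatorname{tr}_\gamma h(0)=H_+-H_- .
$$

Fix a smooth convex function $\phi$ with $\phi(s)=\max(s,0)$ for $|s|\ge1$. For $0<\varepsilon<\ell/2$ let $\phi_\varepsilon(t)=\varepsilon\phi(t/\varepsilon)$, and define on $U$
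$$
g_\varepsilon=g_-+\phi_\varepsilon h,\qquad k_\varepsilon=k_-+\phi_\varepsilon'\,(k_+-k_-). \tag{4}
$$
These agree with the original data outside the strip $S_\varepsilon=\{|t|\le\varepsilon\}$, so they extend to smooth tensors on $M$. On $S_\varepsilon$ we have
$$
\phi_\varepsilon=O(\varepsilon),\qquad 0\le\phi'_\varepsilon\le1,\qquad 0\le\phi_\varepsilon''=O(\varepsilon^{-1}).
$$
In particular $g_\varepsilon=dt^2+\gamma+O(\varepsilon)$ there. So for small $\varepsilon$ the tensor $g_\varepsilon$ is a metric, and
$$
g_\varepsilon,\ g_\varepsilon^{-1},\ \partial g_\varepsilon,\ k_\varepsilon\quad\text{are bounded on compact sets, uniformly in }\varepsilon. \tag{5}
$$
From now on $\varepsilon$ is small, and all constants are independent of it. We write $\mu_\varepsilon$, $J_\varepsilon$, $L_\varepsilon$ for the objects defined by $(g_\varepsilon,k_\varepsilon)$, and $\mathbf 1_X$ for the indicator function of a set $X$.

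**Lemma 3.** *There is $C_0>0$ such that $\mu_\varepsilon-|J_\varepsilon|\ge-C_0\mathbf 1_{S_\varepsilon}$ on $M$.*

*Proof.* Outside $S_\varepsilon$ this is the DEC. On $S_\varepsilon$, use coordinates $(x^a,t)$, where the $x^a$ are coordinates on $\Sigma$. All second derivatives of $g_\varepsilon$ and first derivatives of $k_\varepsilon$ are $O(1)$, except for
$$
\partial_t^2g_\varepsilon=\phi''_\varepsilon h+O(1),\qquad \partial_tk_\varepsilon=\phi''_\varepsilon\,(k_+-k_-)+O(1).
$$
For a metric $dt^2+\gamma_t$, whose slices have second fundamental form $\mathrm{II}=\frac12\partial_t\gamma_t$ and mean curvature $H=\operatorname{tr}\mathrm{II}$, we have
$$
R=R_{\gamma_t}-|\mathrm{II}|^2-H^2-2\partial_tH,\qquad J_j=g^{il}(\nabla_ik_{lj}-\nabla_jk_{il}).
$$
Therefore, up to terms that are $O(1)$,
$$
\mu_\varepsilon=-\tfrac12g_\varepsilon^{ab}\partial_t^2(g_\varepsilon)_{ab},\qquad
(J_\varepsilon)_t=-g_\varepsilon^{ab}\partial_t(k_\varepsilon)_{ab},\qquad
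(J_\varepsilon)_a=\partial_t(k_\varepsilon)_{ta}.
$$
Since $\varepsilon\phi_\varepsilon''=O(1)$, changing a coefficient of $\phi_\varepsilon''$ by $O(\varepsilon)$ costs only $O(1)$. So in these coefficients we may replace $g_\varepsilon$ by $dt^2+\gamma$, and $h,k_\pm$ by their values at $t=0$. This gives
$$
\mu_\varepsilon=\phi''_\varepsilon\,(H_--H_+)+O(1),\qquad
|J_\varepsilon|=\phi''_\varepsilon\sqrt{(\tau_--\tau_+)^2+|\omega_--\omega_+|_\gamma^2}+O(1).
$$
The lemma follows from (C) and $\phi_\varepsilon''\ge0$. ∎

## 4. A supersolution

**Lemma 4.** *There are a smooth function $v$ on $M$ and a constant $a>0$, both independent of $\varepsilon$, such that*
$$
L_\varepsilon v<-\mathbf 1_U\ \text{ on }M,\qquad v=a\,b(r)\ \text{ for large }r. \tag{6}
$$

*Proof.* For large $s$ let $M_s=M\setminus\{r>s\}$. This set is compact and has connected interior. By (3) and $q_0<q$, we can fix $r_0$ so large that $U$ lies in the interior of $M_{r_0}$, and $b'<0$ and $Lb<0$ for $r\ge r_0$. In the region $r\ge r_0$, the operator $L_\varepsilon=L$ does not depend on $\varepsilon$.

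*The end.* Let $\zeta(r)$ be smooth and nondecreasing, with $\zeta=0$ for $r\le r_0$, $\zeta>0$ for $r>r_0$, and $\zeta=1$ for $r\ge2r_0$. Put
$$
v_0(r)=-\int_r^\infty\zeta(s)\,b'(s)\,ds,
$$
extended as a constant over $M_{r_0}$. Then $v_0=b$ for $r\ge2r_0$, and $L_\varepsilon v_0=0$ on $M_{r_0}$. For $r>r_0$ we have $\nabla v_0=\zeta\nabla b$, so
$$
Lv_0=\zeta\,Lb+\zeta'b'\,|\nabla r|^2<0. \tag{7}
$$

*The compact part.* There is a compactly supported smooth function $\rho$ with $\rho\ge0$ and $d\rho\ne0$ on $M_{2r_0}$. To see this, take a Morse function on $M$ and restrict it to the interior of $M_{3r_0}$, where it has finitely many critical points. The diffeomorphisms of a connected manifold of dimension at least $2$ act transitively on $N$-tuples of distinct points. After composing with one, we may therefore assume that all the critical points lie in $\{2r_0<r<3r_0\}$. Now add a constant, and multiply by a cutoff function that equals $1$ near $M_{2r_0}$.

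Put $v_1=1-e^{A\rho}$ with $A>0$. This function has compact support, and
$$
L_\varepsilon v_1=-Ae^{A\rho}\Big(A|\nabla\rho|^2+\Delta\rho-|k_\varepsilon|\,|\nabla\rho|\Big),
$$
where norms and derivatives refer to $g_\varepsilon$. By (5), on $M_{2r_0}$ the quantity $|\nabla\rho|^2$ has a uniform positive lower bound, and the last two terms in the bracket are uniformly bounded. Fix $A$ so large that $L_\varepsilon v_1<-1$ on $M_{2r_0}$.

*The sum.* Let $v=v_1+av_0$ with $a>0$. On $M_{2r_0}$ we have $L_\varepsilon v\le L_\varepsilon v_1<-1$. On the compact set $\operatorname{supp}\rho\cap\{r\ge2r_0\}$, (7) gives $Lv\le Lv_1+aLv_0<0$ once $a$ is large. At all remaining points $Lv=aLv_0<0$. ∎

## 5. Proof of Theorem 2

Let $y(t)=\sqrt{t^2+\varepsilon^2}$. On $U$ we have
$$
y\le2\ell,\qquad |y'|\le1,\qquad y''=\frac{\varepsilon^2}{y^3}\ge\frac1{3\varepsilon}\mathbf 1_{S_\varepsilon}.
$$
Fix a cutoff function $\chi(t)\ge0$ that is supported in $(-\ell,\ell)$ and equals $1$ for $|t|\le\ell/2$. Put $w=-\chi y$, extended by zero to $M$.

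On $U$ we have $L_\varepsilon w=w''+H_\varepsilon w'+|k_\varepsilon||w'|$, where $H_\varepsilon$ is the mean curvature of the slices. Here $w'=O(1)$ and $w''=-\chi y''+O(1)$, while $H_\varepsilon$ and $|k_\varepsilon|$ are bounded by (5). So there is $C_1>0$ with
$$
L_\varepsilon w\le-\frac1{3\varepsilon}\mathbf 1_{S_\varepsilon}+C_1\mathbf 1_U\qquad\text{on }M. \tag{8}
$$

The conformal factor is
$$
\boxed{\,u=1+3C_0\,\varepsilon\Big(C_1v-\chi(t)\sqrt{t^2+\varepsilon^2}\Big).} \tag{9}
$$
It is smooth, and $\frac12<u<2$ for small $\varepsilon$ because $v$ and $w$ are uniformly bounded. By (6) and (8),
$$
L_\varepsilon u\le3C_0\varepsilon\,\big(C_1L_\varepsilon v+L_\varepsilon w\big)<-C_0\mathbf 1_{S_\varepsilon}\qquad\text{on }M.
$$

Let $(\tilde g,\tilde k)$ be the conformal change of $(g_\varepsilon,k_\varepsilon)$ by $u$. These data are smooth and complete. By (2), Lemma 3 and $c>2$,
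$$
\lambda^2u\,\big(\tilde\mu-|\tilde J|_{\tilde g}\big)>(-2C_0+cC_0)\,\mathbf 1_{S_\varepsilon}\ge0 .
$$
So the strict DEC holds everywhere.

Near infinity, $(g_\varepsilon,k_\varepsilon)=(g_+,k_+)$ and $u=1+3aC_0C_1\varepsilon\,b$. By Section 2, each condition $(\mathrm{AF}_m)$ is preserved, and the new energy–momentum is $(E+6aC_0C_1\varepsilon,\,P)$. This proves Theorem 2, and with it Theorem 1. ∎

## 6. The strict deformation theorem

The proof above does not need the other theorem of Jang and Wood, [JW, Theorem 1.2]. That theorem also follows from Lemma 4.

**Corollary 5.** *Under the hypotheses of Theorem 2, apply the conformal change $u=1+sv$ to both sides of the original data. For small $s>0$, the result is data with a corner that satisfy* (C) *and the strict DEC on each side, up to $\Sigma$. The equality $\tau_-=\tau_+$ and each condition $(\mathrm{AF}_m)$ are preserved whenever they hold. The new energy–momentum is $(E+2as,P)$.*

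*Proof.* Near any point off $\Sigma$, the operator $L_\varepsilon$ equals the operator $L$ of the original data once $\varepsilon$ is small. So (6) gives $Lv<0$ off $\Sigma$. By continuity, it also gives $Lv\le-1$ on $\Sigma$ from either side. The strict DEC now follows from (2), and the claims at infinity follow from Section 2.

Both $u$ and $\partial_tu$ are continuous across $\Sigma$, and on $\Sigma$
$$
\tilde\gamma=\lambda^2\gamma,\qquad
\tilde H_\pm=\lambda^{-1}\big(H_\pm+c\,u^{-1}\partial_tu\big),\qquad
\tilde\tau_\pm=\lambda^{-1}\tau_\pm,\qquad
\tilde\omega_\pm=\omega_\pm .
$$
Thus the induced metrics still agree. Each of $H_--H_+$, $\tau_--\tau_+$ and $|\omega_--\omega_+|_\gamma$ is multiplied by the same positive function $\lambda^{-1}$, which proves the remaining claims. ∎
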